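\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmax}{T_{\max}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ob}{\overline\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Large-data solutions of a chemotaxis model\\ with indirect signal absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper concerns the Neumann problem for
\[
 \begin{cases}
  u_t=\Delta u-\nabla\cdot(u\nabla v),\\
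  v_t=\Delta v-vw,\\
  w_t=-\delta w+u
 \end{cases}
\]
with $\delta>0$ in a smooth, bounded domain $\Omega\subset\R^n$.
We prove that classical solutions are global for data of arbitrary size if $n\le4$, which includes the mass-critical dimension $n=4$.
For $n\ge5$ the same holds for all radially symmetric data, and without symmetry if $\|v_0\|_{L^\infty(\Omega)}\le\pi\sqrt{n/(n-1)}$.
In every dimension, each global solution is bounded and converges exponentially to a constant state.\\[5pt]
The proofs start from a pointwise upper bound for $v_t$. For $n\le4$ we combine it with an oscillation estimate for the adjoint of the first equation.\\[5pt]
\textbf{AMS Classification (2020):} 35K55 (primary), 35A01, 35B40, 35B65, 92C17 (secondary)
\end{abstract}

\section{Introduction}
\paragraph{The model.}
Cells which move towards a nutrient and consume it are commonly described by
\begin{equation}\label{direct}
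 u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad v_t=\Delta v-uv.
\end{equation}
For $n\ge3$, global classical solutions of \eqref{direct} were long known only under smallness conditions, such as $\|v_0\|_{L^\infty}\le\frac1{6(n+1)}$ \cite{Tao} or $\|v_0\|_{L^\infty}<\pi/\sqrt{2(n+1)}$ \cite{BK}.
Shi, Wang and Yang \cite{SWY} have recently removed these conditions in all dimensions. Their proof localizes an entropy inequality in which the terms $\nabla u\cdot\nabla v$ produced by the two equations compensate each other.

Fuest \cite{F} introduced a variant in which the signal is absorbed by an immobile substance that the cells produce:
\begin{equation}\label{P}\tag{P}
 \begin{cases}
  u_t=\Delta u-\nabla\cdot(u\nabla v)&\text{in }\Omega\times(0,T),\\
  v_t=\Delta v-vw&\text{in }\Omega\times(0,T),\\
  w_t=-\delta w+u&\text{in }\Omega\times(0,T),\\
  \partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,T),\\
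  (u,v,w)(\cdot,0)=(u_0,v_0,w_0)&\text{in }\Omega.
 \end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is a smooth, bounded domain, $\delta>0$ and, for some $\beta\in(0,1)$,
\begin{equation}\label{data}
 u_0\in C^0(\ob),\quad v_0\in W^{1,\infty}(\Omega),\quad w_0\in C^\beta(\ob),\qquad u_0,v_0,w_0\ge0,\quad u_0\not\equiv0.
\end{equation}
As he pointed out, the compensation just mentioned is lost in \eqref{P}. He obtained global existence and convergence if $n\le2$ or $\|v_0\|_{L^\infty}\le\frac1{3n}$.
Later work has relaxed the restriction on the size of $v_0$ \cite{FV} or added a logistic source \cite{LLH}. To our knowledge, large data have remained open for \eqref{P} already when $n=3$ (see also the account in \cite{HDLW}), and all known thresholds for $\|v_0\|_{L^\infty}$ tend to $0$ as $n\to\infty$.

\paragraph{Main ideas and results I: Global existence.}
Since $w_t\ge-\delta w$, the maximum principle bounds $v_t$ from above (Lemma~\ref{lm:g}). Hence $v(x,\cdot)$ has bounded variation on finite time intervals, uniformly in $x$. Moreover, $g:=-v_t$ is dominated by the heat potential of $u$. After the substitution $z=ue^{-v}$, familiar from tactic systems coupled to ODEs \cite{FT}, the first equation reads
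\begin{equation}\label{z}
 z_t=e^{-v}\nabla\cdot(e^v\nabla z)+gz,\qquad \partial_\nu z=0,
\end{equation}
so that regularity is decided by the potential $g$.

For $\delta=0$ the equations are invariant under $(u,v,w)\mapsto(\lambda^4u,v,\lambda^2w)(\lambda x,\lambda^2t)$, and thus the mass is critical when $n=4$. In that dimension, conservation of mass bounds $g$ only in the critical space $L^{2,\infty}(\Omega)$, with a large norm. We use the bounded variation of $v$ to improve this to an $L^2$ estimate in a time average. It follows that every time interval contains an instant after which $g$ is large on only boundedly many dyadic time scales (Lemma~\ref{lm:good}). At such instants, solutions of the adjoint equation have lost a fixed fraction of their supremum, and by duality $u$ cannot concentrate. This step uses logarithms and truncations in the tradition of De Giorgi, Nash and Moser.

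For $n\ge5$ we localize a functional $\io u^p\varphi(v)$ with $p<1$. Such sublinear functionals were brought to \eqref{P} in \cite{F}, and trigonometric weights have been used for $p>1$ in \cite{BK,SWY}. We obtain control of the flux $u\nabla v$ by the local mass. On the other hand, around any given point $\nabla v$ is small on all but boundedly many scales, and on these good scales $u$ behaves like a solution of the heat equation. The last idea is related to the analysis of the rescaled signal in \cite{SWY}.

\begin{theorem}\label{th:global}
Let $\Omega\subset\R^n$ be a smooth, bounded domain, let $\delta>0$ and assume \eqref{data}. Suppose that one of the following holds:
\begin{enumerate}
 \item $n\le4$;
 \item $n\ge5$ and $\|v_0\|_{L^\infty(\Omega)}\le\pi\sqrt{\frac n{n-1}}$;
 \item $n\ge5$, $\Omega$ is a ball centered at $0$, and $u_0,v_0,w_0$ are radially symmetric.
\end{enumerate}
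Then \eqref{P} has a global classical solution, which is unique in the class \eqref{class} below.
\end{theorem}

In particular, $\|v_0\|_{L^\infty(\Omega)}\le\pi$ suffices in every dimension. We do not settle the remaining case of large nonradial data with $n\ge5$; see Remark~\ref{rm:open}.

\paragraph{Main ideas and results II: Large time behavior.}
A lower bound for $\io\log u$ keeps $w$ away from zero on half of $\Omega$. This forces exponential decay of $v$, so that every global solution eventually falls under the small-signal theory of \cite{F}. No restriction on the dimension or the data is needed here.

\begin{theorem}\label{th:conv}
Let $n\in\N$, assume \eqref{data} and suppose that the solution of \eqref{P} is global, as is the case under the hypotheses of Theorem~\ref{th:global}. Then $(u,v,w)$ is bounded in $L^\infty(\Omega)\times W^{1,\infty}(\Omega)\times L^\infty(\Omega)$, uniformly in $t>0$. Moreover, with $\overline u_0:=\frac1{|\Omega|}\io u_0$, there are $\alpha\in(0,1)$ and $C,\lambda>0$ such that for all sufficiently large $t$
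\[
 \|u(\cdot,t)-\overline u_0\|_{C^{2+\alpha}(\ob)}+\|v(\cdot,t)\|_{C^{2+\alpha}(\ob)}+\Big\|w(\cdot,t)-\frac{\overline u_0}\delta\Big\|_{C^\alpha(\ob)}\le Ce^{-\lambda t}.
\]
\end{theorem}

\section{Preliminaries}
We fix data as in \eqref{data} and write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$ and $u(t)$ for $u(\cdot,t)$. The next lemma collects Lemmas~2.1 and~2.2, Propositions~3.4 and~3.6 and Theorem~1.2 of \cite{F}.

\begin{lemma}\label{lm:known}
Problem \eqref{P} has a unique maximal classical solution with
\begin{equation}\label{class}
\begin{aligned}
 u&\in C^0(\ob\times[0,\tmax))\cap C^{2,1}(\ob\times(0,\tmax)),\\
 v&\in\textstyle\bigcap_{q>n}C^0([0,\tmax);W^{1,q}(\Omega))\cap C^{2,1}(\ob\times(0,\tmax)),\\
 w&\in C^0(\ob\times[0,\tmax))\cap C^{0,1}(\ob\times(0,\tmax)).
\end{aligned}
\end{equation}
For $t\in(0,\tmax)$ it satisfies $u,w>0$, $0\le v\le\|v_0\|_\infty$ and $\io u=m:=\io u_0$. Furthermore:
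\begin{itemize}
 \item[(a)] If $\sup_{t<\tmax}\|u(t)\|_p<\infty$ for some $p\ge\max\{2,n\}$, then $\tmax=\infty$.
 \item[(b)] If $\|v_0\|_\infty\le\frac1{3\max\{2,n\}}$, then the solution is global and bounded in $L^\infty\times W^{1,\infty}\times L^\infty$, and for some $\alpha_0\in(0,1)$ it converges to $(\overline u_0,0,\overline u_0/\delta)$ in $C^{2+\alpha_0}(\ob)\times C^{2+\alpha_0}(\ob)\times C^{\alpha_0}(\ob)$.
\end{itemize}
\end{lemma}

As in \cite{F}, the problem may be restarted at any positive time, since $w(t)$ remains H\"older continuous.

Let $G(x,y,t)$ be the kernel of the Neumann heat semigroup $(e^{t\Delta})_{t\ge0}$. We need the standard Gaussian bounds (see \cite{WY,CK}, or \cite[Lemma~2.2]{SWY}). On every bounded time interval,
\begin{equation}\label{Gup}
 G(x,y,t)+\sqrt t\,|\nabla_yG(x,y,t)|\le Ct^{-n/2}e^{-|x-y|^2/(Ct)},
\end{equation}
and there is $r_\Omega>0$ such that for each $\sigma\in(0,1)$ we have, with some $c_\sigma>0$,
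\begin{equation}\label{Glow}
 G(x,y,t)\ge c_\sigma r^{-n}\qquad\text{if }|x-y|\le r\le r_\Omega\text{ and }\sigma r^2\le t\le r^2.
\end{equation}
For $n\le4$ we also use the embedding of $W^{1,2}(\Omega)$ into the Lorentz space $L^{4,2}(\Omega)$ \cite{Pe}, that is,
\begin{equation}\label{lorentz}
 \int_0^\infty|\{f^2>\lambda\}|^{1/2}\dd\lambda\le C\|f\|_{W^{1,2}(\Omega)}^2\qquad\text{for all }f\in W^{1,2}(\Omega).
\end{equation}

\section{Global existence}
If $v_0\equiv0$, then $v\equiv0$ and there is nothing to prove. Throughout this section we therefore let $v_0\not\equiv0$ and suppose, aiming at a contradiction, that $T:=\tmax<\infty$. We set
\[
 t_0:=\frac T2,\qquad M:=\|v(t_0)\|_\infty,\qquad g:=-v_t,\qquad z:=ue^{-v}.
\]
Then $0\le v\le M$ for $t\ge t_0$. Since $G>0$ and $vw\not\equiv0$, the variation-of-constants formula for $v$ shows that
\begin{equation}\label{strict}
 M<\|v_0\|_\infty.
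\end{equation}
Constants may depend on $\Omega$, $\delta$, the data and $T$. They do not depend on the times, points, radii and auxiliary functions appearing in the statements.

\subsection{A one-sided bound for $v_t$ and two extensibility criteria}

\begin{lemma}\label{lm:g}
With $K:=\max\{\delta M,\|g(t_0)\|_\infty\}$ we have
\begin{equation}\label{gbound}
 -K\le g(t)\le K+M\int_{t_0}^te^{(t-s)\Delta}u(s)\dd s\qquad\text{for }t\in[t_0,T)
\end{equation}
and
\begin{equation}\label{BV}
 \int_{t_0}^T|v_t(x,t)|\dd t\le M+2KT\qquad\text{for }x\in\ob.
\end{equation}
\end{lemma}
\begin{proof}
The functions $v_t$ and $w_t$ are continuous in $\ob\times[t_0,T)$. Taking difference quotients in the variation-of-constants formula for $v$, we see that $g$ is a continuous mild solution of the Neumann problem for
\begin{equation}\label{geq}
 g_t-\Delta g+wg=uv-\delta vw.
\end{equation}
The constant $-K$ is a subsolution because $K\ge\delta v$. The right-hand side of \eqref{gbound} is a supersolution because it is nonnegative and $v\le M$. This proves \eqref{gbound}, and \eqref{BV} follows from $|g|\le g+2K$.
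\end{proof}

\begin{lemma}\label{lm:weak}
Let $n\le4$. If $f\ge0$ and $\|f(s)\|_1\le\mu$ for $s\in(t_0,T)$, then
\begin{equation}\label{weakF}
 \int_E\int_{t_0}^te^{(t-s)\Delta}f(s)\dd s\le C\mu|E|^{1/2}
\end{equation}
for all measurable $E\subset\Omega$ and $t\in(t_0,T)$. Moreover, for $t\in[t_0,T)$ and $\lambda>0$,
\begin{equation}\label{weakg}
 \|g_+(t)\|_{4/3}\le C\qquad\text{and}\qquad\io(g(t)-\lambda)_+^{4/3}\le C\lambda^{-2/3}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Gup}, $\|e^{\sigma\Delta}\|_{L^1\to L^\infty}\le C\sigma^{-2}$ for $\sigma\le T$. Hence the left-hand side of \eqref{weakF} is at most $\mu\int_0^\infty\min\{1,C|E|\sigma^{-2}\}\dd\sigma$, which gives \eqref{weakF}. Together with \eqref{gbound} we get $\int_Eg_+\le C|E|^{1/2}$. Thus $|\{g(t)>\lambda\}|\le C\lambda^{-2}$, and \eqref{weakg} follows.
\end{proof}

\begin{prop}\label{pr:crit}
Each of the following conditions contradicts $T<\infty$:
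\begin{itemize}
 \item[(a)] $n\le4$, and $\{u(t):t\in[t_0,T)\}$ is uniformly integrable;
 \item[(b)] $\int_{\Omega\cap B_r(x)}u(t)\le Cr^{n-1}$ for all $x\in\ob$, $r>0$ and $t\in[t_0,T)$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Given $\mu>0$, choose $k$ with $\|(u(t)-k)_+\|_1\le\mu$ for all $t\in[t_0,T)$. By \eqref{gbound} and \eqref{weakF}, $g\le C_\mu+F$ with $F\ge0$ and $\int_EF\le C\mu|E|^{1/2}$. By \eqref{lorentz},
\[
 \io Ff^2=\int_0^\infty\int_{\{f^2>\lambda\}}F\dd\lambda\le C\mu\|f\|_{W^{1,2}(\Omega)}^2.
\]
We take $f=z^2$. If $\mu$ is small enough, \eqref{z} yields
\[
 \ddt\io e^vz^4=-3\io e^v|\nabla z^2|^2+3\io ge^vz^4\le C\io e^vz^4.
\]
Hence $u$ is bounded in $L^4(\Omega)$, and Lemma~\ref{lm:known}(a) applies.

(b) Splitting $\Omega$ into dyadic annuli and using \eqref{Gup}, we find $\|e^{\sigma\Delta}u(s)\|_\infty\le C\sigma^{-1/2}$ for $\sigma\le T$. So $g$ is bounded by \eqref{gbound}, and then $z$ is bounded by the maximum principle for \eqref{z}. Again Lemma~\ref{lm:known}(a) applies.
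\end{proof}

\subsection{Global existence for $n\le4$}
In this subsection $n\le4$. We first sharpen the weak $L^2$ bound for $g$ on time averages.

\begin{lemma}\label{lm:L2}
There are $A,C>0$ such that whenever $t_0\le t_2-2\tau<t_2<T$,
\[
 \int_{t_2-\tau}^{t_2}\io\Big(g-\frac A\tau\Big)_+^2\le C\tau.
\]
\end{lemma}
\begin{proof}
Put $t':=t_2-2\tau$, and let $\gamma\ge0$ be the strong solution of
\[
 \gamma_t-\Delta\gamma+w\gamma=uv\quad\text{in }\Omega\times(t',t_2),\qquad\partial_\nu\gamma=0,\qquad\gamma(t')=0.
\]
By \eqref{geq}, $(\partial_t-\Delta+w)(g-\gamma)=-\delta vw$. Comparison and \eqref{gbound} give, for $t\in(t',t_2]$ and a suitable $A$,
\[
 -K\le g(t)-\gamma(t)\le e^{(t-t')\Delta}g_+(t')\le K+Cm\int_{t-t'}^\infty\sigma^{-2}\dd\sigma\le\frac A{t-t'}.
\]
It therefore suffices to show $\int_{t'}^{t_2}\io\gamma^2\le C\tau$. The function $V(t):=\int_t^{t_2}\gamma(s)\dd s$ satisfies $0\le V\le M+KT$, because $\gamma\le K-v_t$. We test the equation for $\gamma$ with $V$ and use $V_t=-\gamma$ and $\gamma(t')=V(t_2)=0$. This gives
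\[
 \int_{t'}^{t_2}\io\gamma^2+\frac12\io|\nabla V(t')|^2+\int_{t'}^{t_2}\io w\gamma V=\int_{t'}^{t_2}\io uvV\le2mM(M+KT)\tau.\qedhere
\]
\end{proof}

For $t_0\le t_1<t_2<T$ define
\[
 \mathcal K(t_1,t_2):=\int_{t_1}^{t_2}\frac1{(t-t_1)^2}\Big\|\Big(g(t)-\frac{2A}{t-t_1}\Big)_+\Big\|_{4/3}^2\dd t.
\]

\begin{lemma}\label{lm:good}
There is $C>0$ such that whenever $t_0\le t_2-2\tau<t_2<T$, some $t_1\in(t_2-\tau,t_2-\frac\tau2)$ satisfies $\mathcal K(t_1,t_2)\le C$.
\end{lemma}
\begin{proof}
Let $b:=(g-A/\tau)_+$. For $0<s\le\tau$ we have $(g-2A/s)_+\le(b-A/s)_+$, so \eqref{weakg} shows that
\[
 \|(g-2A/s)_+\|_{4/3}^2=\Big(\io(g-2A/s)_+^{4/3}\Big)^{3/2}\le Cs^{1/3}\io(b-A/s)_+^{4/3}.
\]
Also $\int_0^\infty s^{-5/3}(b-A/s)_+^{4/3}\dd s\le\frac32A^{-2/3}b^2$. By Fubini's theorem and Lemma~\ref{lm:L2},
\[
 \int_{t_2-\tau}^{t_2}\mathcal K(t_1,t_2)\dd t_1\le C\int_{t_2-\tau}^{t_2}\io b^2\le C\tau,
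\]
which implies the claim.
\end{proof}

The next lemma will be applied to logarithms of solutions of the adjoint equation. The quadratic gradient term is what allows us to absorb a large critical potential.

\begin{lemma}\label{lm:log}
There is $C>0$ with the following property. If $t_0\le t_1<t_2<T$ and $0\le\ell\in C^{2,1}(\ob\times[t_1,t_2])$ solves
\begin{equation}\label{leq}
 \ell_t+\Delta\ell+\nabla v\cdot\nabla\ell=|\nabla\ell|^2,\qquad\partial_\nu\ell=0,
\end{equation}
then
\begin{align}
 \|\ell(t_1)\|_1&\le C\big(\|\ell(t_2)\|_1+(t_2-t_1)^2\big),\label{l1}\\
 \|\ell(t_1)\|_\infty&\le C\big(1+\mathcal K(t_1,t_2)+(t_2-t_1)^{-2}\|\ell(t_2)\|_1\big).\label{linf}
\end{align}
\end{lemma}
\begin{proof}
Let $\Psi\ge0$ be convex, of class $C^1$ and piecewise $C^2$, with $0\le\Psi'\le1$. By \eqref{leq},
\[
 -\ddt\io e^v\Psi(\ell)+\io e^v(\Psi'+\Psi'')(\ell)|\nabla\ell|^2=\io ge^v\Psi(\ell).
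\]
For any $\lambda=\lambda(t)>0$, the H\"older and Sobolev inequalities bound the right-hand side by
\[
 \lambda\io e^v\Psi(\ell)+C\|(g-\lambda)_+\|_{4/3}\big(\|\nabla\Psi(\ell)\|_2+\|\Psi(\ell)\|_1\big).
\]
Since $|\nabla\Psi(\ell)|^2\le\Psi'(\ell)|\nabla\ell|^2$, Young's inequality and the first bound in \eqref{weakg} lead to
\begin{equation}\label{star}
 -\ddt\io e^v\Psi(\ell)+\io\Psi''(\ell)|\nabla\ell|^2\le(\lambda+C)\io e^v\Psi(\ell)+C\|(g-\lambda)_+\|_{4/3}^2,
\end{equation}
with $C$ independent of $\Psi$. For $\Psi(\xi)=\xi$ and $\lambda=(t_2-t_1)^{-1}$, the last term is at most $C(t_2-t_1)$ by \eqref{weakg}. Gronwall's lemma gives \eqref{l1}.

To prove \eqref{linf}, let $\lambda(t):=2A/(t-t_1)$ and, for $j\ge0$,
\begin{gather*}
 s_j:=2^{-j}(t_2-t_1),\qquad J_j:=[t_1+\tfrac{s_j}2,t_1+2s_j]\cap[t_1,t_2],\\
 a_j:=2^{-j}+\int_{J_j}(t-t_1)^{-2}\|(g-\lambda)_+\|_{4/3}^2\dd t.
\end{gather*}
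Then $\sum_ja_j\le2+2\mathcal K(t_1,t_2)$ and $\int_{J_j}\lambda\le2A\log4$. Starting from $\tau_0:=t_2$ and $k_0:=0$, we construct times $\tau_j\in[t_1+s_j,t_1+2s_j]\cap[t_1,t_2]$ and levels $k_j$, and we write
\[
 y_j:=s_j^{-2}\io(\ell(\tau_j)-k_j)_+.
\]
Given $\tau_j$, $k_j$ and a number $d>0$, set
\[
 \Psi(\xi):=\big((\xi-k_j)_+^{1/2}-d^{1/2}\big)_+^2,\qquad\psi:=\big((\ell-k_j)_+^{1/4}-d^{1/4}\big)_+.
\]
For $\xi>k_j+d$ we have $\Psi'(\xi)=1-\sqrt{d/(\xi-k_j)}$, so $\Psi$ is admissible in \eqref{star}. Elementary calculations show
\[
 \Psi''(\ell)|\nabla\ell|^2=8\sqrt d\,|\nabla\psi|^2,\qquad4\sqrt d\,\psi^2\le\Psi(\ell)\le(\ell-k_j)_+,\qquad(\ell-k_j-16d)_+\le16\psi^4.
\]
Integrating \eqref{star} backwards from $\tau_j$, we obtain
\[
 \sqrt d\int_{t_1+s_j/2}^{t_1+s_j}\|\psi\|_{W^{1,2}(\Omega)}^2\le Cs_j^2(y_j+a_j).
\]
By the Sobolev inequality, there is a time $\tau_{j+1}\in[t_1+\frac{s_j}2,t_1+s_j]$ at which $\io\psi^4\le Cd^{-1}s_j^2(y_j+a_j)^2$. With $k_{j+1}:=k_j+16d$ this yields $y_{j+1}\le C_1d^{-1}(y_j+a_j)^2$, where $C_1$ does not depend on $j$ or $d$. The choice $d:=2C_1(y_j+a_j)$ results in
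\[
 y_{j+1}\le\tfrac12(y_j+a_j),\qquad k_{j+1}-k_j=32C_1(y_j+a_j).
\]
Thus $\sum_jy_j\le2y_0+\sum_ja_j$, and $k_\infty:=\lim_jk_j\le64C_1(y_0+\sum_ja_j)$. Finally, $\tau_j\to t_1$ and $\io(\ell(\tau_j)-k_\infty)_+\le s_j^2y_j\to0$. Hence $\ell(t_1)\le k_\infty$, which proves \eqref{linf}.
\end{proof}

\begin{prop}\label{pr:ui}
The family $\{u(t):t\in[t_0,T)\}$ is uniformly integrable.
\end{prop}
\begin{proof}
For $t_*\in(t_0,T)$ and $h_*\in C_c^\infty(\Omega;[0,1])$, let $h$ be the classical solution of
\[
 h_t+\Delta h+\nabla v\cdot\nabla h=0\quad\text{in }\Omega\times(t_0,t_*),\qquad\partial_\nu h=0,\qquad h(t_*)=h_*.
\]
Then $0\le h\le1$, the function $t\mapsto\|h(t)\|_\infty$ is nondecreasing, and $\io uh$ is constant in time. For $c>0$, the function $-\log(1-ch)$ solves \eqref{leq} as long as $ch<1$.

By Lemma~\ref{lm:good} and \eqref{linf}, there is $C_0>0$ such that for all $t_2,\tau$ with $t_0\le t_2-\frac\tau2<t_2<T$ we can find $t_1\in(t_2-\frac\tau4,t_2)$ with
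\begin{equation}\label{C0}
 \|\ell(t_1)\|_\infty\le C_0\big(1+\tau^{-2}\|\ell(t_2)\|_1\big)
\end{equation}
for all $\ell$ as in Lemma~\ref{lm:log}. Put $\vartheta:=(1-e^{-2C_0})^{1/2}\in(0,1)$.

\emph{Claim:} For all $j\in\N_0$ and $\tau\in(0,T-t_0)$ there is $\eta_j(\tau)>0$ such that, if $t_*\in[t_0+\tau,T)$ and $\|h_*\|_1\le\eta_j(\tau)$, then $h\le\vartheta^j$ in $\Omega\times[t_0,t_*-\tau]$.

This is trivial for $j=0$. Assume it for some $j$ and all $\tau$. Given $\tau$, let $\sigma\in(0,\frac\tau2)$ be a number to be chosen, suppose $\|h_*\|_1\le\min\{\sigma^2,\eta_j(\sigma)\}$ and set $t_2:=t_*-\sigma$. The function $-\log(1-\frac h2)$ lies between $\frac h2$ and $h$. Applying \eqref{l1} to it on $[t_2,t_*]$, we get $\|h(t_2)\|_1\le C\sigma^2$.

By the induction hypothesis, $h\le\vartheta^j$ for $t\le t_2$. For these times $\ell:=-\log(1-\vartheta^{1-j}h)$ is therefore well defined, and $\ell\le\frac{\vartheta^{1-j}}{1-\vartheta}h$. If $\sigma$ is small enough, depending only on $j$ and $\tau$, then \eqref{C0} gives $\ell(t_1)\le2C_0$. This means $\vartheta^{1-j}h(t_1)\le\vartheta^2$. Since $t_1\ge t_*-\tau$, the claim holds for $j+1$.

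Now fix $\tau:=\frac12(T-t_0)$. If $t_*\in[t_0+\tau,T)$ and $\|h_*\|_1\le\eta_j(\tau)$, then
\[
 \io u(t_*)h_*=\io u(t_0)h(t_0)\le\vartheta^jm.
\]
By approximation, $\int_Eu(t_*)\le\vartheta^jm$ whenever $|E|<\eta_j(\tau)$. As $u$ is bounded in $\Omega\times[t_0,t_0+\tau]$, the proof is complete.
\end{proof}

\subsection{Global existence for $n\ge5$}
In this subsection we assume (ii) or (iii) of Theorem~\ref{th:global}. In case (iii), the solution is radial by uniqueness. We fix
\begin{equation}\label{p}
 p\in(0,1)\quad\text{with}\quad\sqrt p\,M<\pi,\qquad\text{and in case (ii) also}\quad p>1-\tfrac1n,
\end{equation}
which is possible by \eqref{strict}. We also fix $r_0\le\min\{1,r_\Omega\}$ with $0<r_0^2<T-t_0$, and with $B_{2r_0}(0)\subset\Omega$ in case (iii).

Let $x_0\in\ob$ be arbitrary in case (ii), and let $x_0=0$ in case (iii). For $t_*\in[t_0+r_0^2,T)$ and $r\in(0,r_0]$ we write
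\[
 B_r:=B_r(x_0),\qquad\Omega_r:=\Omega\cap B_r,\qquad I_r:=[t_*-r^2,t_*],\qquad U(r):=r^{-n}\max_{t\in I_r}\int_{\Omega_r}u(t).
\]
All constants below are independent of $x_0$, $t_*$ and $r$.

\begin{lemma}\label{lm:sub}
Let $\zeta\in C_c^\infty(B_r;[0,1])$ be radial about $x_0$, with $\zeta=1$ in $B_{r/2}$ and $|\nabla\zeta|\le4/r$. Then
\[
 \int_{I_r}\io\zeta^2u^p\Big(\frac{|\nabla u|^2}{u^2}+|\nabla v|^2\Big)+\int_{I_r}\|\zeta u^{p/2}\|_{W^{1,2}(\Omega)}^2\le Cr^nU(r)^p.
\]
\end{lemma}
\begin{proof}
By \eqref{p} there is $\kappa>\sqrt p/2$ with $\kappa M<\pi/2$. On $[0,M]$ let $\varphi(s):=\cos^{1-p}(\kappa s)$ and $\omega(s):=\kappa\tan(\kappa s)$. Then
\[
 \varphi'=-(1-p)\omega\varphi\le0,\qquad\varphi''=-(1-p)(\kappa^2+p\omega^2)\varphi.
\]
We write $X:=\nabla u/u$ and $Y:=\nabla v$, and evaluate $\varphi$ and $\omega$ at $v$. Integration by parts gives
\[
 \ddt\io\zeta^2u^p\varphi=\io\zeta^2u^pQ-2\io\zeta u^p\nabla\zeta\cdot\big(p\varphi(X-Y)+\varphi'Y\big)-\io\zeta^2u^p\varphi'vw,
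\]
where
\begin{align*}
 Q&=p(1-p)\varphi|X|^2-\big(p(1-p)\varphi+2p\varphi'\big)X\cdot Y+(p\varphi'-\varphi'')|Y|^2\\
  &=(1-p)\varphi\Big[p\big|X-(\tfrac12-\omega)Y\big|^2+\big(\kappa^2-\tfrac p4\big)|Y|^2\Big]\ge2c\,(|X|^2+|Y|^2)
\end{align*}
for some $c>0$. Since $-\varphi'vw\ge0$, Young's inequality shows that
\[
 c\io\zeta^2u^p(|X|^2+|Y|^2)\le\ddt\io\zeta^2u^p\varphi+Cr^{-2}\int_{\Omega_r}u^p.
\]
By H\"older's inequality, $\int_{\Omega_r}u^p\le Cr^nU(r)^p$ on $I_r$. Integration over $I_r$ bounds the first term of the assertion, and the bound for the second then follows from the product rule.
\end{proof}

We set $D_{r,\eps}:=\Omega_{r/2}\setminus\Omega_{\eps r}$, where $\eps=0$ in case (ii) and $\eps\in(0,\frac18]$ in case (iii).

\begin{lemma}\label{lm:flux}
There are $\mu>0$ and $C_\eps>0$ such that for all measurable $E\subset D_{r,\eps}\times I_r$,
\[
 \iint_E\big(|\nabla u|+u|\nabla v|\big)\le C_\eps\Big(\frac{|E|}{r^{n+2}}\Big)^\mu r^{n+1}U(r).
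\]
\end{lemma}
\begin{proof}
Let $f:=\zeta u^{p/2}$ with $\zeta$ as in Lemma~\ref{lm:sub}. We first show that for some $q>2-p$,
\begin{equation}\label{q}
 \int_{I_r}\int_{D_{r,\eps}}u^q\le C_\eps r^{n+2}U(r)^q.
\end{equation}
In case (ii) we take $q:=p+\frac2n$, which exceeds $2-p$ by \eqref{p}. Then
\[
 \int_{\Omega_{r/2}}u^q\le\|f\|_{2n/(n-2)}^2\Big(\int_{\Omega_r}u\Big)^{2/n},
\]
and \eqref{q} follows from the Sobolev inequality and Lemma~\ref{lm:sub}.

In case (iii) we take $q:=p+2$. Integrating the derivative of $f^{1+1/p}$ along rays and using $f^{2/p}\le u$, we find that in $D_{r,\eps}$
\[
 u^{p+1}=\big(f^{1+1/p}\big)^2\le C\Big((\eps r)^{1-n}\int_{B_r}|\nabla f|f^{1/p}\Big)^2\le C_\eps r^{2-n}U(r)\io|\nabla f|^2.
\]
Multiplying by $u$, integrating and using Lemma~\ref{lm:sub}, we again obtain \eqref{q}.

By the Cauchy--Schwarz inequality and Lemma~\ref{lm:sub},
\[
 \iint_E\big(|\nabla u|+u|\nabla v|\big)\le C\big(r^nU(r)^p\big)^{1/2}\Big(\iint_Eu^{2-p}\Big)^{1/2}.
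\]
H\"older's inequality and \eqref{q} give the claim with $\mu:=\frac12(1-\frac{2-p}q)$.
\end{proof}

In the radial case Lemma~\ref{lm:flux} says nothing near the origin. There, \eqref{BV} shows that mass cannot stay for long.

\begin{lemma}\label{lm:occ}
In case (iii) we have $\int_{I_r}\int_{B_\rho}u\le C\rho^2r^nU(r)$ for all $\rho\in(0,r)$.
\end{lemma}
\begin{proof}
For $s\in(0,r]$ let $b(s):=\min\{s,\rho^ns^{1-n}\}-(\rho/r)^ns\ge0$. Then $b(r)=0$ and $\int_0^rb\le C\rho^2$. Regarding $v$ as a function of the radius, we define
\[
 \chi(x,t):=\int_{|x|}^re^{-v(s,t)}b(s)\dd s\quad\text{for }|x|\le r,\qquad\chi(x,t):=0\quad\text{otherwise}.
\]
We have $0\le\chi\le C\rho^2$ and, by \eqref{BV},
\[
 \int_{I_r}\|\chi_t\|_\infty\dd t\le\int_0^rb(s)\int_{I_r}|v_t(s,t)|\dd t\dd s\le C\rho^2.
\]
In $B_r$, the field $-e^v\nabla\chi=b(|x|)\frac x{|x|}$ has divergence $n\mathbf 1_{B_\rho}-n(\rho/r)^n$. Since $u_t=\nabla\cdot(e^v\nabla z)$, it follows that
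\[
 \ddt\io u\chi=\io u\chi_t-n\int_{B_\rho}z+n\Big(\frac\rho r\Big)^n\int_{B_r}z.
\]
We integrate over $I_r$ and use $e^{-M}u\le z\le u$.
\end{proof}

We call a radius $r\le r_0$ \emph{$\eta$-good} if
\[
 \big|\{(x,t)\in\Omega_r\times I_r:\ r|\nabla v(x,t)|>\eta\}\big|\le\eta r^{n+2}.
\]

\begin{lemma}\label{lm:step}
There is $C_*>0$ such that for each $\theta\in(0,\frac14]$ we can find $\eta>0$ with
\[
 U(\theta r)\le C_*U(r)\qquad\text{for all $\eta$-good }r.
\]
\end{lemma}
\begin{proof}
In this proof, $C$ does not depend on $\theta$, $\eps$ or $\eta$. Fix $t'\in I_{\theta r}$ and a cutoff $\zeta\in C_c^\infty(B_{r/2};[0,1])$ with $\zeta=1$ in $B_{r/4}$ and $|\nabla\zeta|\le C/r$. For $t\in[t_*-r^2,t']$ put $s:=t'-t+\theta^2r^2$.

In case (ii), let $H(y,t):=G(x_0,y,s)$. In case (iii), we let $\Gamma(y,t):=(4\pi s)^{-n/2}e^{-|y|^2/(4s)}$ and flatten this function near the origin:
\[
 H(y,t):=\Gamma(y,t)+\xi\Big(\frac y{\eps r}\Big)\big(\Gamma(0,t)-\Gamma(y,t)\big).
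\]
Here $\xi\in C_c^\infty(B_2;[0,1])$ is fixed and equals $1$ in $B_1$. In both cases $H$ has the following properties:
\begin{itemize}
 \item $H(\cdot,t')\ge c(\theta r)^{-n}$ in $\Omega_{\theta r}$, and $H(\cdot,t_*-r^2)\le Cr^{-n}$;
 \item $H+r|\nabla H|\le Cr^{-n}$ where $\nabla\zeta\ne0$;
 \item $|\nabla(H\zeta)|\le C(\theta r)^{-n-1}\mathbf 1_{D_{r,\eps}}$;
 \item $|H_t+\Delta H|\le C(\theta r)^{-n-2}\mathbf 1_{\Omega_{2\eps r}}$, and $\zeta\partial_\nu H=0$ on $\partial\Omega$.
\end{itemize}
In case (ii) these follow from \eqref{Gup} and \eqref{Glow}. In case (iii) one uses $\nabla\Gamma(0,t)=0$ and $|D^2\Gamma|+|\Gamma_t|\le C(\theta r)^{-n-2}$.

The first equation in \eqref{P} gives
\[
 \ddt\io uH\zeta=\io(u\nabla H-H\nabla u)\cdot\nabla\zeta+\io u\zeta(H_t+\Delta H)+\io u\nabla v\cdot\nabla(H\zeta).
\]
We integrate over $(t_*-r^2,t')$. The initial value and the first term on the right contribute at most $CU(r)$; here we use Lemma~\ref{lm:flux}, with the fixed parameter $\frac18$ in place of $\eps$ in case (iii). The second term vanishes in case (ii), and in case (iii) it contributes at most $C\theta^{-n-2}\eps^2U(r)$ by Lemma~\ref{lm:occ}.

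For the third term, we split the domain according to whether $r|\nabla v|\le\eta$. If $r$ is $\eta$-good, Lemma~\ref{lm:flux} yields
\[
 \int_{I_r}\int_{D_{r,\eps}}u|\nabla v|\le(\eta+C_\eps\eta^\mu)r^{n+1}U(r).
\]
Taking the maximum over $t'$, we conclude that
\[
 U(\theta r)\le C\big(1+\theta^{-n-2}\eps^2+\theta^{-n-1}(\eta+C_\eps\eta^\mu)\big)U(r).
\]
It remains to choose first $\eps$ (in case (iii)) and then $\eta$ sufficiently small.
\end{proof}

\begin{prop}\label{pr:morrey}
Condition (b) of Proposition~\ref{pr:crit} holds.
\end{prop}
\begin{proof}
Fix $\theta\in(0,\frac14]$ with $C_*\theta\le1$, take the corresponding $\eta$ from Lemma~\ref{lm:step}, and put $r_j:=\theta^jr_0$. We claim that the number of radii $r_j$ which are not $\eta$-good is bounded by some $N$ independent of $x_0$ and $t_*$.

With $\widetilde G(y,t):=G(x_0,y,t_*-t)$, the second equation in \eqref{P} gives $\frac12\ddt\io\widetilde Gv^2\le-\io\widetilde G|\nabla v|^2$. Therefore
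\begin{equation}\label{dini}
 \int_{t_0}^{t_*}\io\widetilde G|\nabla v|^2\le\frac{M^2}2.
\end{equation}
Choose $\sigma\in(0,1)$ with $\sigma|B_1|\le\eta/2$. If $r_j$ is not $\eta$-good, then $r_j|\nabla v|>\eta$ on a subset of $\Omega_{r_j}\times(t_*-r_j^2,t_*-\sigma r_j^2)$ of measure at least $\eta r_j^{n+2}/2$. By \eqref{Glow},
\[
 \int_{t_*-r_j^2}^{t_*-\sigma r_j^2}\io\widetilde G|\nabla v|^2\ge\frac{c_\sigma\eta^3}2.
\]
These time intervals have bounded overlap, depending only on $\sigma$ and $\theta$, so the claim follows from \eqref{dini}.

For good radii we have $U(r_{j+1})\le\theta^{-1}U(r_j)$, and trivially $U(r_{j+1})\le\theta^{-n}U(r_j)$ for all radii. Hence $U(r_j)\le\theta^{-nN-j}mr_0^{-n}$. Together with conservation of mass and the boundedness of $u$ for $t\le t_0+r_0^2$, this shows
\begin{equation}\label{mor}
 \int_{\Omega\cap B_r(x_0)}u(t)\le Cr^{n-1}\qquad\text{for all }r>0\text{ and }t\in[t_0,T).
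\end{equation}
In case (ii) we are done. In case (iii), \eqref{mor} has been proved for $x_0=0$. Let $x\in\ob$ be arbitrary. If $|x|\le2r$, then $B_r(x)\subset B_{3r}(0)$. Otherwise $B_{2|x|}(0)$ contains at least $c(|x|/r)^{n-1}$ disjoint rotated copies of $B_r(x)$, all of which carry the same mass. Either way, \eqref{mor} holds with $x$ in place of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}]
Suppose that $\tmax<\infty$. In case (i), Propositions~\ref{pr:ui} and~\ref{pr:crit}(a) give a contradiction. In cases (ii) and (iii), Propositions~\ref{pr:morrey} and~\ref{pr:crit}(b) do. Uniqueness is part of Lemma~\ref{lm:known}.
\end{proof}

\begin{remark}\label{rm:open}
We do not know whether blow-up can occur for nonradial data with $n\ge5$ and $\|v_0\|_\infty>\pi\sqrt{n/(n-1)}$. In these dimensions the mass is supercritical, and the proof of Lemma~\ref{lm:weak} breaks down. The size restriction in (ii) enters only through \eqref{p}: Lemma~\ref{lm:sub} requires $\sqrt p\,M<\pi$, while Lemma~\ref{lm:flux} requires $p>1-\frac1n$ in the absence of symmetry.
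\end{remark}

\section{Large time behavior}
From now on, $n\in\N$ is arbitrary and $\tmax=\infty$.

\subsection{Decay of $v$}

\begin{lemma}\label{lm:decay}
There are $C,\lambda>0$ such that for all $t\ge0$,
\[
 \|v(t)\|_\infty+\int_t^\infty\io|\nabla v|^2\le Ce^{-\lambda t}.
\]
\end{lemma}
\begin{proof}
Testing the second equation with $v$, we have
\begin{equation}\label{v2}
 \frac12\ddt\io v^2+\io|\nabla v|^2+\io wv^2=0,
\end{equation}
and in particular $\int_t^\infty\io|\nabla v|^2\le\frac12\io v^2(t)$. As in \cite{F}, we combine this with
\[
 \ddt\io\log u=\io\frac{|\nabla u|^2}{u^2}-\io\frac{\nabla u\cdot\nabla v}u\ge-\frac14\io|\nabla v|^2.
\]
It follows that $\io\log u(t)\ge-C$ for all $t\ge1$.

For $t\ge2$ let $f:=\int_{t-1}^tu(s)\dd s$, so that $w(t)\ge e^{-\delta}f$. Jensen's inequality gives $\io\log f\ge-C$, while $\io(\log f)_+\le\io f=m$. Thus $\io(\log f)_-\le C+m$. Consequently, there is $c>0$, independent of $t$, such that $w(t)\ge c$ on a set $E_t$ with $|E_t|\ge|\Omega|/2$.

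The Poincar\'e inequality implies $\io v^2\le C(\io|\nabla v|^2+\int_{E_t}v^2)$, with $C$ independent of $t$. By \eqref{v2}, $\|v(t)\|_2$ therefore decays exponentially. Finally, $\|v(t+1)\|_\infty\le\|e^{\Delta}v(t)\|_\infty\le C\|v(t)\|_2$.
\end{proof}

\subsection{Convergence of $u$ and $w$. Proof of Theorem~\ref{th:conv}}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
By Lemma~\ref{lm:decay}, we may restart \eqref{P} at a time at which Lemma~\ref{lm:known}(b) applies. This gives the asserted boundedness, and convergence in $C^{2+\alpha_0}(\ob)\times C^{2+\alpha_0}(\ob)\times C^{\alpha_0}(\ob)$. Testing the first equation with $u-\overline u_0$ and using the Poincar\'e inequality, we obtain
\[
 \ddt\io(u-\overline u_0)^2+c\io(u-\overline u_0)^2\le\|u\|_\infty^2\io|\nabla v|^2.
\]
So $\|u(t)-\overline u_0\|_2$ decays exponentially by Lemma~\ref{lm:decay}. Interpolating with the bounds in $C^{2+\alpha_0}(\ob)$, we see that $u-\overline u_0$ and $v$ decay exponentially in $C^{2+\alpha}(\ob)$ for each $\alpha\in(0,\alpha_0)$. The estimate for $w$ follows from
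\[
 w(t)-\frac{\overline u_0}\delta=e^{-\delta(t-t_1)}\Big(w(t_1)-\frac{\overline u_0}\delta\Big)+\int_{t_1}^te^{-\delta(t-s)}\big(u(s)-\overline u_0\big)\dd s
\]
with $t_1$ fixed and sufficiently large.
\end{proof}

\end{document}
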